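\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[centering, heightrounded]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\pt}{\partial}
\newcommand{\Tm}{T_{\max}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}
\title[Global $H^2$-solutions: a short proof]{A short proof of the $H^1$ continuation criterion for the generalized derivative NLS on $\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayashi, Ozawa and Visciglia showed that an $H^2$ solution of the periodic generalized derivative nonlinear Schr\"odinger equation persists as long as its $H^1$ norm stays bounded. We give a short proof of their theorem. The derivative of $\norm{\pt_tu}_{L^2}^2$ consists of exactly one term, and one first order correction cancels it. Both computations are valid for the $H^2$ solution itself, so neither an approximate equation nor a fractional Sobolev estimate is needed.
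\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:1}

This paper concerns the generalized derivative nonlinear Schr\"odinger equation on the torus $\T=\R/\Z$,
\begin{align}
\label{eq:1.1}
\left\{
\begin{aligned}
&i\pt_t u+\pt_x^2 u+i|u|^{2\sigma}\pt_xu=0,\\
&u(0)=\varphi,
\end{aligned}
\right.
\qquad (t,x)\in\R\times\T,
\end{align}
where $\sigma\geq1$ is a real number. Its $H^2$ solutions conserve the $L^2$ norm and the energy
\begin{align*}
E(u)=\frac12\norm{\pt_xu}_{L^2(\T)}^2+\frac1{2\sigma+2}\Im\int_\T|u|^{2\sigma}\bar u\,\pt_xu\,dx.
\end{align*}
The case $\sigma=1$ is completely integrable \cite{KN78}, and higher conservation laws are then available to control the $H^2$ norm \cite{TF81}. No such laws are known for $\sigma>1$. For the equation on the line we refer to \cite{HO16, PT21} for the Cauchy problem, to \cite{FHI17} for global existence, and to \cite{LSS13} for solitary waves.

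The local theory on the torus is due to Ambrose and Simpson \cite[Theorem 1.2 and Section 5]{AS15}. For $\sigma\geq1$ and $\varphi\in H^2(\T)$, the problem \eqref{eq:1.1} has a unique maximal solution $u\in C([0,\Tm),H^2(\T))$, and
\begin{align}
\label{eq:1.2}
\Tm<\infty\quad\Longrightarrow\quad\sup_{0\leq t<\Tm}\norm{u(t)}_{H^2(\T)}=\infty.
\end{align}
Hayashi, Ozawa and Visciglia \cite[Theorem 1.1]{HOV24} proved, for every $\sigma>1$, that the $H^2$ norm in \eqref{eq:1.2} can be replaced by the $H^1$ norm. Our purpose is to give a simpler proof of their result.

\begin{theorem}
\label{thm:1.1}
Let $\sigma\geq1$ and $\varphi\in H^2(\T)$, and let $u\in C([0,\Tm),H^2(\T))$ be the maximal solution of \eqref{eq:1.1}. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\Tm=\infty$;
\item[(ii)] $\Tm<\infty$ and $\limsup_{t\uparrow\Tm}\norm{u(t)}_{H^1(\T)}=\infty$.
\end{enumerate}
The corresponding statement holds for negative times.
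\end{theorem}

As in \cite{HOV24}, the conservation laws then give global existence for small data, which had been conjectured in \cite[Section 5]{AS15}.

\begin{corollary}
\label{cor:1.2}
For each $\sigma\geq1$ there is $\delta>0$ such that \eqref{eq:1.1} has a unique solution in $C(\R,H^2(\T))$ whenever $\varphi\in H^2(\T)$ and $\norm{\varphi}_{H^1(\T)}<\delta$.
\end{corollary}

The obstacle is that the usual $H^2$ energy estimate contains the factor $\norm{\pt_xu}_{L^\infty}$, which the $H^1$ norm does not control. In \cite{HOV24}, three correction terms are added to $\norm{\pt_x^2u}_{L^2}^2$ in order to cancel three bad terms. That computation involves four derivatives of $u$ and is carried out for a truncated equation. One must then transfer the $H^1$ bound from $u$ to the approximate solutions, which is done by an iteration in time based on uniform estimates in $H^s$, $3/2<s<2$. To our knowledge this is the only proof in the literature. The method has recently been adapted to NLS--Dysthe equations in \cite{BG26}.

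We keep the modified energy strategy of \cite{HOV24}, but we work with
\begin{align}
\label{eq:1.3}
\cE(u)=\norm{\pt_tu}_{L^2(\T)}^2+\sigma\Im\int_\T|u|^{2\sigma-2}\bar u\,|\pt_xu|^2\pt_xu\,dx.
\end{align}
Up to a lower order term this is their energy in a different form (see Section \ref{sec:3.3}). In this form there is only one bad term and one correction. Moreover, $\cE$ can be differentiated along the $H^2$ solution itself, so the approximate equation and the whole transfer argument drop out. Apart from the local theory stated above, we use only Gronwall's lemma and the elementary inequality
\begin{align}
\label{eq:1.4}
\norm{f}_{L^\infty(\T)}^2\lesssim\norm{f}_{L^2(\T)}\norm{f}_{H^1(\T)}.
\end{align}

The idea of obtaining $H^2$ bounds from $\pt_tu$ goes back to Kato \cite{K87}. Hayashi and Ozawa \cite[Section 2]{HO16} applied it to the local theory of the present equation on an interval, where they bound $\frac d{dt}\norm{\pt_tu}_{L^2}^2$ by a constant times $1+\norm{\pt_tu}_{L^2}^3$. Modified energies built on time derivatives were used for equations without derivatives in the nonlinearity in \cite{OV16, PTV17}.

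Section \ref{sec:2} contains the identity for $\cE$. In Section \ref{sec:3} we deduce Theorem \ref{thm:1.1} and Corollary \ref{cor:1.2}, and compare the two proofs. Section \ref{sec:4}, which is not used in the proofs, shows how to guess the correction term.

\subsection*{Notation}
We abbreviate $H^s=H^s(\T)$, $L^q=L^q(\T)$, $\pt=\pt_x$ and $\int f=\int_\T f\,dx$, and we take $\norm{f}_{H^1}^2=\norm{f}_{L^2}^2+\norm{\pt f}_{L^2}^2$. The notation $A\lesssim B$ stands for $A\leq CB$, where $C$ depends only on $\sigma$ unless stated otherwise.

\section{Modified energy for $H^2$ solutions}
\label{sec:2}

Throughout this section $u\in C([0,T),H^2)$ is a solution of \eqref{eq:1.1}. The equation shows that $u\in C^1([0,T),L^2)$. We set
\begin{align*}
p=\pt u,\qquad w=\pt_tu,\qquad a=|u|^{2\sigma},\qquad b=\beta(u),
\end{align*}
where $\beta(z)=\sigma|z|^{2\sigma-2}\bar z$. Then the equation reads
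\begin{align}
\label{eq:2.1}
w=i\pt p-ap,\qquad\text{or equivalently}\qquad \pt p=-i(w+ap),
\end{align}
and the energy \eqref{eq:1.3} becomes
\begin{align*}
\cE(u)=\norm{w}_{L^2}^2+K(u),\qquad K(u)=\Im\int b\,|p|^2p.
\end{align*}
The differential of $|z|^{2\sigma}$ is $2\Re(\beta(z)\,dz)$. Since $\sigma\geq1$, the map $\beta$ is of class $C^1$ on $\C\simeq\R^2$, with derivative $O(|z|^{2\sigma-2})$. In particular,
\begin{align}
\label{eq:2.2}
\pt a=2\Re(bp),\qquad |\pt b|\lesssim|u|^{2\sigma-2}|p|,\qquad |\pt_tb|\lesssim|u|^{2\sigma-2}|w|.
\end{align}

The goal of this section is the following estimate, whose right-hand side is only linear in $w$.

\begin{theorem}
\label{thm:2.1}
The function $t\mapsto\cE(u(t))$ is of class $C^1$ on $[0,T)$, and
\begin{align}
\label{eq:2.3}
\Bigl|\frac d{dt}\cE(u)\Bigr|\lesssim\int\bigl(|u|^{2\sigma-2}|p|^3+|u|^{4\sigma-1}|p|^2\bigr)|w|.
\end{align}
\end{theorem}

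We differentiate the two parts of $\cE$ in turn.

\begin{lemma}
\label{lem:2.2}
We have
\begin{align}
\label{eq:2.4}
\frac d{dt}\norm{w}_{L^2}^2=-2\Re\int b\,\bar p\,w^2.
\end{align}
\end{lemma}

\begin{proof}
Fix a compact interval $I\subset[0,T)$. For small $h>0$ and $t\in I$, put
\begin{align*}
w_h(t)=\frac{u(t+h)-u(t)}h,\qquad a_h(t)=\frac{a(t+h)-a(t)}h,\qquad p_h(t)=p(t+h).
\end{align*}
Then $w_h\in C(I,H^2)\cap C^1(I,L^2)$, and \eqref{eq:2.1} gives
\begin{align*}
\pt_tw_h=i\pt^2w_h-a\,\pt w_h-a_hp_h.
\end{align*}
Taking the real $L^2$ inner product with $2w_h$ and integrating by parts, we get
\begin{align}
\label{eq:2.5}
\frac d{dt}\norm{w_h}_{L^2}^2=\int\Bigl((\pt a)|w_h|^2-2a_h\Re(\bar p_hw_h)\Bigr).
\end{align}
As $h\downarrow0$, we have $w_h\to w$ in $C(I,L^2)$ and $p_h\to p$ in $C(I,L^\infty)$. Also $a_h\to2\Re(bw)$ in $C(I,L^2)$, because
\begin{align*}
a_h=2\Re\Bigl(w_h\int_0^1\beta(u+\theta hw_h)\,d\theta\Bigr)
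\end{align*}
and $hw_h\to0$ uniformly on $I\times\T$. Hence both $\norm{w_h}_{L^2}^2$ and its derivative \eqref{eq:2.5} converge uniformly on $I$. It follows that $\norm{w}_{L^2}^2$ is of class $C^1$ and, by \eqref{eq:2.2},
\begin{align*}
\frac d{dt}\norm{w}_{L^2}^2=\int\Bigl(2\Re(bp)|w|^2-4\Re(bw)\Re(\bar pw)\Bigr).
\end{align*}
The identity $2\Re z\,\Re\zeta=\Re(z\bar\zeta)+\Re(z\zeta)$ for complex numbers gives
\begin{align*}
2\Re(bw)\Re(\bar pw)=\Re(bp)|w|^2+\Re(b\,\bar p\,w^2).
\end{align*}
Thus the terms containing $|w|^2$ cancel, and \eqref{eq:2.4} remains.
\end{proof}

\begin{lemma}
\label{lem:2.3}
Let $F=2|p|^2w+p^2\bar w$. Then
\begin{align}
\label{eq:2.6}
\frac d{dt}K(u)=2\Re\int b\,\bar p\,w^2+2\Re\int ab\,p^2\bar w+\Im\int\bigl(|p|^2p\,\pt_tb-F\,\pt b\bigr).
\end{align}
\end{lemma}

\begin{proof}
Fix again a compact interval $I\subset[0,T)$. First let $u$ be any function in $C^1(I,H^2)$, not necessarily a solution. Since $\pt_tp=\pt w$,
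\begin{align*}
\pt_t(|p|^2p)=2|p|^2\pt w+p^2\pt\bar w=\pt F-2Q,\qquad Q:=\bar pw\,\pt p+pw\,\pt\bar p+p\bar w\,\pt p.
\end{align*}
One integration by parts therefore gives
\begin{align}
\label{eq:2.7}
\frac d{dt}K(u)=\Im\int\bigl(|p|^2p\,\pt_tb-F\,\pt b-2bQ\bigr).
\end{align}

This formula extends to every $u\in X:=C(I,H^2)\cap C^1(I,L^2)$. Indeed, the partial sums of the spatial Fourier series of $u$ belong to $C^1(I,H^2)$. They converge to $u$ in $X$, since $u(I)\subset H^2$ and $w(I)\subset L^2$ are compact. Along this sequence, the factors $p$, $\beta(u)$ and $D\beta(u)$ converge uniformly on $I\times\T$, while $w$ and $\pt p$ converge in $C(I,L^2)$. Each term of \eqref{eq:2.7} contains at most two factors of the latter kind. So $K(u)$ and the right-hand side of \eqref{eq:2.7} converge uniformly on $I$.

Now let $u$ be our solution, and insert $\pt p=-i(w+ap)$ into $Q$:
\begin{align*}
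Q&=-i\bar pw(w+ap)+ipw(\bar w+a\bar p)-ip\bar w(w+ap)\\
&=-i\bigl(\bar p\,w^2+ap^2\bar w\bigr).
\end{align*}
Then $\Im(-2bQ)=2\Re(b\,\bar p\,w^2+ab\,p^2\bar w)$, and \eqref{eq:2.7} becomes \eqref{eq:2.6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2.1}]
The right-hand sides of \eqref{eq:2.4} and \eqref{eq:2.6} are continuous in $t$, and adding them gives
\begin{align*}
\frac d{dt}\cE(u)=2\Re\int ab\,p^2\bar w+\Im\int\bigl(|p|^2p\,\pt_tb-F\,\pt b\bigr).
\end{align*}
Now use \eqref{eq:2.2}, $|ab|=\sigma|u|^{4\sigma-1}$ and $|F|\leq3|p|^2|w|$.
\end{proof}

\section{Global existence of $H^2$ solutions}
\label{sec:3}

The equation is invariant under $u(t,x)\mapsto\bar u(-t,-x)$, so it suffices to treat positive times.

\subsection{Proof of the theorem}
\label{sec:3.1}

Suppose that neither (i) nor (ii) holds. Then $\Tm<\infty$ and
\begin{align*}
M:=\sup_{0\leq t<\Tm}\norm{u(t)}_{H^1}<\infty.
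\end{align*}
In this subsection, constants may depend on $\sigma$ and $M$. In particular $\norm{u}_{L^\infty}+\norm{p}_{L^2}\lesssim1$. Put $y=1+\norm{w}_{L^2}^2$. By \eqref{eq:2.1} and \eqref{eq:1.4},
\begin{align}
\label{eq:3.1}
\norm{u}_{H^2}^2\lesssim y\lesssim1+\norm{u}_{H^2}^2,\qquad \norm{p}_{L^\infty}\lesssim y^{1/4}.
\end{align}
Consequently $|K(u)|\lesssim\norm{p}_{L^\infty}\norm{p}_{L^2}^2\lesssim y^{1/4}$, and so
\begin{align}
\label{eq:3.2}
\tfrac12y-C\leq\cE(u)\leq Cy.
\end{align}
On the other hand, Theorem \ref{thm:2.1} and \eqref{eq:3.1} give
\begin{align*}
\Bigl|\frac d{dt}\cE(u)\Bigr|\lesssim\bigl(\norm{p}_{L^\infty}^2+\norm{p}_{L^\infty}\bigr)\norm{p}_{L^2}\norm{w}_{L^2}\lesssim y.
\end{align*}
Integrating in time and using \eqref{eq:3.2}, we find $y(t)\leq Cy(0)+C\int_0^ty(\tau)\,d\tau$. By Gronwall's lemma and \eqref{eq:3.1},
\begin{align}
\label{eq:3.3}
\norm{u(t)}_{H^2}^2\leq C\bigl(1+\norm{\varphi}_{H^2}^2\bigr)e^{Ct},\qquad 0\leq t<\Tm.
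\end{align}
This contradicts \eqref{eq:1.2} and proves Theorem \ref{thm:1.1}. \qed

\subsection{Small data case}
\label{sec:3.2}

We prove Corollary \ref{cor:1.2}, starting with the conservation laws. By \eqref{eq:2.1},
\begin{align*}
\frac d{dt}\norm{u}_{L^2}^2=-\int a\,\pt(|u|^2)=-\frac1{\sigma+1}\int\pt(|u|^{2\sigma+2})=0.
\end{align*}
For any $u\in C^1(I,H^2)$, integration by parts gives
\begin{align*}
\frac d{dt}E(u)=-\Re\int(\pt p+iap)\bar w.
\end{align*}
This extends to $u\in X$ as in the proof of Lemma \ref{lem:2.3}. For a solution $\pt p+iap=-iw$, so the right-hand side vanishes.

Thus $N(u):=\norm{u}_{L^2}^2+2E(u)$ is conserved. Since $|N(f)-\norm{f}_{H^1}^2|\lesssim\norm{f}_{H^1}^{2\sigma+2}$ for $f\in H^1$, there is $\delta>0$ such that
\begin{align*}
\tfrac12\norm{f}_{H^1}^2\leq N(f)\leq\tfrac32\norm{f}_{H^1}^2\qquad\text{whenever }\norm{f}_{H^1}\leq2\delta.
\end{align*}
Let $\norm{\varphi}_{H^1}<\delta$. If $\norm{u(t)}_{H^1}=2\delta$ for some $t$, then $2\delta^2\leq N(\varphi)<\frac32\delta^2$, which is impossible. By continuity $\norm{u(t)}_{H^1}<2\delta$ on $[0,\Tm)$, and Theorem \ref{thm:1.1} gives $\Tm=\infty$. \qed

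\subsection{Comments on the proof}
\label{sec:3.3}

For $\sigma>1$, the three correction terms of \cite[Theorem 2.4]{HOV24} are multiples of
\begin{gather*}
A_1=\Im\int|u|^{2\sigma}\pt^2\bar u\,\pt u,\qquad A_2=\Im\int|u|^{2\sigma-2}\bar u^2\,\pt^2u\,\pt u,\\
A_3=\Im\int|u|^{2\sigma-4}\bar u^3(\pt u)^3.
\end{gather*}
Expanding $|w|^2$ by \eqref{eq:2.1} and integrating by parts in $A_2$, one finds
\begin{align*}
\norm{w}_{L^2}^2&=\norm{\pt^2u}_{L^2}^2-2A_1+\int|u|^{4\sigma}|\pt u|^2,\\
K(u)&=-\frac{2\sigma}{\sigma+1}A_2-\frac{\sigma(\sigma-1)}{\sigma+1}A_3.
\end{align*}
So the first correction is already contained in $\norm{\pt_tu}_{L^2}^2$, and the other two merge into $K$.\footnote{In the arXiv version of \cite{HOV24}, the coefficient of $A_3$ is printed as $\frac{\sigma(\sigma-1)}{2(\sigma+1)}$. Lemmas 2.8 and 2.9 of that paper lead to the value given here. This does not affect their theorem.}

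This regrouping is also what makes the direct justification possible. The quantity $\norm{\pt_tu}_{L^2}$ is a limit of normalized distances between two $H^2$ solutions, namely $u$ and its time translate. The functional $K$ contains only first derivatives, so it can be differentiated along any curve in $X$. In both cases the hypothesis on the $H^1$ norm is used only for $u$ itself.

Finally, the derivation of \eqref{eq:3.3} does not depend on the power structure. It applies to any solution in $C([0,T),H^2)$, bounded in $H^1$, of $i\pt_tu+\pt^2u+i\alpha(u)\pt u=0$ with $\alpha\in C^2(\C,\R)$. One takes $a=\alpha(u)$ and $\beta=\pt_z\alpha$, and replaces the powers of $|u|$ in \eqref{eq:2.2} and \eqref{eq:2.3} by constants depending on $\alpha$ and $M$.

\section{Heuristic derivation of the correction term}
\label{sec:4}

In view of \eqref{eq:2.4}, it is natural to look for a correction of the form $\Im\int b\,\Phi(p,\bar p)$ with a cubic polynomial $\Phi$. Write $\approx$ for equality up to terms that are at most linear in $w$. Using $\pt_tp=\pt w$, one integration by parts, and $\pt p\approx-iw$, we get
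\begin{align*}
\frac d{dt}\Im\int b\,\Phi\approx\Re\int b\bigl(\Phi_{pp}\,w^2-\Phi_{\bar p\bar p}\,\bar w^2\bigr).
\end{align*}
The mixed derivative $\Phi_{p\bar p}$ drops out, so such a correction can only cancel terms in $w^2$ and $\bar w^2$. This is why it matters that $|w|^2$ is absent from \eqref{eq:2.4}. To cancel the term that is present we need $\Phi_{pp}=2\bar p$ and $\Phi_{\bar p\bar p}=0$, which gives $\Phi=|p|^2p$.

\end{document}
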